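\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AHS}{\operatorname{AHS}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\title{ASD moduli spaces over Casson handles\\of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato constructed Fredholm Atiyah--Hitchin--Singer complexes and ASD moduli spaces over Casson handles of bounded type. We remove the restriction on the trees. A four--manifold obtained by attaching arbitrary Casson handles to a compact one carries a complete metric of bounded geometry and a weight for which the complex is Fredholm. We compute its cohomology exactly, and hence the dimension of the moduli spaces. We also construct a contractible open four--manifold on which no such metric and weight exist.
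\end{abstract}

\section*{Introduction}

\subsection{Previous work on gauge theory over open four--manifolds}

Let $S$ be an oriented open four--manifold. By a \emph{pair} $(g,w)$ we mean a complete metric $g$ of bounded geometry and a smooth function $w\ge 0$ whose derivatives of every positive order are bounded. Here bounded geometry means that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded. Let $W^k_w$ and $L^2_w=W^0_w$ be the Sobolev spaces of the measure $e^w\,\mathrm{vol}$. The deformation theory of anti-self-dual (ASD) connections rests on the Atiyah--Hitchin--Singer (AHS) complex
\begin{equation}\label{ahs}
0\longrightarrow W^{k+2}_w(\Lambda^0)\xrightarrow{\ d\ }W^{k+1}_w(\Lambda^1)\xrightarrow{\ d^+}W^k_w(\Lambda^2_+)\longrightarrow 0 .
\end{equation}
We call the pair \emph{Fredholm} if both differentials have closed range and the cohomology groups $H^*(\AHS)$ are finite dimensional.

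Fredholm pairs exist when the end is cylindrical \cite{LM}. Taubes found them for a class of periodic ends, and deduced that $\R^4$ has uncountably many smooth structures \cite{T}. Kato \cite{K1} iterated Taubes' Fourier--Laplace transform to treat a zero handle with Casson handles of homogeneously bounded type attached. He obtained finite dimensional moduli spaces and the bounds $b^+\le\dim H^2(\AHS)\le 2b_2$. He studied transversality in \cite{K2} and a reduced version of the complex in \cite{K3}, with applications to the K3 surface. In these papers too the Fredholm theory is confined to bounded type.

\subsection{Casson handles and their trees}

A \emph{kinky handle} is a two--handle with finitely many signed self-plumbings, called \emph{kinks}. Each kink determines a framed circle in the boundary, its \emph{tip}. To obtain a Casson handle, attach kinky handles to all the tips, repeat indefinitely, and delete the boundary apart from the attaching region \cite{F,GS}. The choices are recorded by a locally finite signed rooted tree.

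We say that $S$ has a \emph{tree-like end} if it is the interior of a manifold obtained by attaching finitely many Casson handles to a compact connected oriented four--manifold with connected boundary. No condition is imposed on the trees.

Trees of bounded type have bounded valence and polynomial growth. Kato suggested in \cite[0.E]{K1} that Fredholm theory might already fail at exponential growth, and in \cite{K1,K3} that it should fail for the Casson handles inside the K3 surface. We show that, for a suitable choice of metric, it never fails.

\subsection{Outline of the method}

For exact two--forms $\beta=d\alpha$ and $\beta'$ on a closed oriented three--manifold, put
\[
\Hel(\beta,\beta')=\int\alpha\wedge\beta',\qquad \Hel(\beta)=\Hel(\beta,\beta).
\]
This symmetric form is the \emph{helicity} \cite{A}. It does not depend on a metric, and it is the de Rham version of the linking number. Homology has real coefficients unless stated otherwise.

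\begin{defn}
A \emph{good exhaustion} of $S$ is a decomposition $S=K_0\cup W_1\cup W_2\cup\cdots$, in which $K_i=K_0\cup W_1\cup\dots\cup W_i$ is compact and connected with connected boundary $Y_i$, together with a metric which is a product near each $Y_i$, such that the following hold.
\begin{itemize}
\item[\rm(E1)] The $Y_i$ have uniformly bounded geometry. Each $W_i$ is the union of a product $(Y_{i-1}\setminus\Omega_i)\times[0,1]$ and a relative cobordism $M_i$ with lower face $\Omega_i\subset Y_{i-1}$, which is a product over a collar of $\partial\Omega_i$. The $M_i$ come from a finite list of Riemannian models.
\item[\rm(E2)] $H_q(K_0)\to H_q(K_i)$ is an isomorphism for $q=2,3$ and all $i$.
\item[\rm(E3)] There is $\delta_0>0$ such that $\delta_0\Hel(\beta)\le\|\beta\|^2_{L^2}$ for all $i$ and all exact two--forms $\beta$ on $Y_i=\partial K_i$.
\end{itemize}
\end{defn}

Condition (E3) says that $*d$ has no eigenvalue in $(0,\delta_0)$ on one--forms. It allows small negative eigenvalues, and our construction depends on this freedom.

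The difficulty lies in a kinky handle with a large number $n$ of kinks. Before attaching it, we stretch the boundary along a torus dual to the attaching circle. The metric on the resulting neck follows the powers of an Anosov map outwards and then back. We then attach the handle one kink at a time, starting at the turning point of the neck. Up to boundaries of controlled size, only one cycle survives in each neck. Its self-linking is a value of a Seifert form of the unknot. That form is indefinite, so the Anosov map can be chosen to make this value negative.

Mapping classes acting hyperbolically on homology were used to produce exponentially small coexact eigenvalues by Rudd \cite{R}, and uniform gaps by Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ}; see also \cite{LL}. Our necks use the same mechanism. The passage from (E3) to decay is a linear form of the Chern--Simons argument in \cite[Chapter 4]{D}.

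\subsection{Main results}

Let $b^+,b^-,b^0$ be the positive index, negative index and nullity of the intersection form of $S$. Admissibility in the sense of \cite{K1} is recalled in 1.A, and the moduli spaces are defined in 1.B.

\begin{thm}\label{main}
Let $S$ have a tree-like end. There are a metric $g$, a proper function $\tau$ and $\delta_0>0$ such that the following hold for $w=\delta\tau$ whenever $0<\delta<\delta_0$.
\begin{enumerate}
\item[\rm(1)] $(g,w)$ is a Fredholm pair, with
\begin{equation}\label{coh}
H^0(\AHS)=0,\qquad \dim H^1(\AHS)=b_3,\qquad \dim H^2(\AHS)=b^++b^0 .
\end{equation}
It is admissible if the end of $S$ is homeomorphic to $S^3\times[0,\infty)$.
\item[\rm(2)] Suppose that $S$ is simply connected, and let $E$ be an $SO(3)$ bundle trivialized near infinity. After a generic perturbation of $g$ inside a ball, the irreducible part of the ASD moduli space is a smooth manifold of dimension
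\[
-2p_1(E)-3(b^++b^0).
\]
If $b^+>0$ and $p_1(E)\neq0$, this part is the whole moduli space.
\end{enumerate}
\end{thm}

For example, let $S$ be a smoothing of $3(S^2\times S^2)\setminus pt$ formed by a zero handle and six Casson handles inside the K3 surface. Then $S$ has an admissible pair with $\dim H^2(\AHS)=3$.

The theorem is deduced in Section 1 from two propositions. The first is proved in Sections 2 and 3, and the second in Section 4.

\begin{prop}\label{exist}
Every four--manifold with a tree-like end has a good exhaustion.
\end{prop}

\begin{prop}\label{crit}
Given a good exhaustion of $S$, let $g$ be obtained by inserting sufficiently long cylinders along the $Y_i$. There is a proper function $\tau$ such that, for $0<\delta<\delta_0$, the pair $(g,\delta\tau)$ satisfies \eqref{coh} and conditions {\rm(A1)--(A3)} of {\rm 1.A}. This remains true if $g$ is changed on a compact subset of $\interior K_0$.
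\end{prop}

One might hope that finiteness of the Betti numbers is enough for a Fredholm pair to exist. Section 5 disproves this.

\begin{thm}\label{counter}
There is a contractible smooth open four--manifold which has no Fredholm pair.
\end{thm}

\subsection{Remaining questions}

The manifold in Theorem \ref{counter} is not simply connected at infinity. We do not know whether every exotic $\R^4$ has a Fredholm pair.

Our metrics differ from Kato's, and we make no claim about his metrics beyond bounded type. As in \cite{K1}, the moduli spaces consist of connections asymptotic to a given one, and they may be empty. Applications to smooth structures would also require control of sequences of connections whose energy escapes along the end.

\section{The moduli spaces}

\subsection{Admissible pairs}

We write $\|\cdot\|$ and $\|\cdot\|_w$ for the norms of $L^2$ and $L^2_w$. Let $d^*_w$ be the weighted adjoint of $d$, and put $P=d^*_w\oplus d^+$. Following \cite{K1}, a pair is \emph{admissible} if it satisfies these four conditions.
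\begin{itemize}
\item[(A1)] It is Fredholm.
\item[(A2)] $P$ and its weighted adjoint are bounded below, as maps $W^{k+1}_w\to W^k_w$, on forms supported outside some compact set.
\item[(A3)] If $f\in C^1(S)$ and $df\in L^2_w$, then $f-c\in L^2_w$ for some constant $c$.
\item[(A4)] The end of $S$ is homeomorphic to $S^3\times[0,\infty)$.
\end{itemize}

We use the usual consequences of bounded geometry. Compactly supported forms are dense in $W^k_w$. If $a\in L^2_w$ and $Pa\in W^k_w$, then $a\in W^{k+1}_w$. Elliptic regularity also shows that (A1) and $H^*(\AHS)$ do not depend on $k$.

Condition (A1) implies (A2). Indeed a Fredholm operator is bounded below modulo the projection to its kernel, and this projection has small norm on forms supported far out.

Since $w\ge0$, density gives
\begin{equation}\label{stokes}
\int_S da\wedge F=0\qquad\text{for } a\in W^1_w(\Lambda^1)\text{ and closed }F\in L^2(\Lambda^2).
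\end{equation}
In particular $\|da\|^2=2\|d^+a\|^2$, where $d^+a$ is the self-dual part of $da$.

Suppose that $\|f\|_w\le C\|df\|_w$ for all $f\in W^1_w$. Then orthogonal projection changes any one--form $a\in L^2_w$ by some $df$, with $f\in W^1_w$, so that $d_w^*a=0$. We call this \emph{Coulomb gauge}.

We shall often need the following standard Poincar\'e inequality.

\begin{lem}\label{poinc}
Let $M$ be a compact Riemannian manifold with corners, and let $\partial_0M$ be a possibly empty union of faces. There is a constant $C$ with the following property. If a smooth form $\omega$ has a smooth primitive vanishing near $\partial_0M$, then it has such a primitive $\alpha$ with $\|\alpha\|\le C\|\omega\|$.
\end{lem}

\begin{proof}
The $L^2$ closure of the complex of smooth forms vanishing near $\partial_0M$ has closed ranges and the same cohomology $H^*(M,\partial_0M)$; see \cite{GMM}. So the given primitive is within $C\|\omega\|$ of a closed element of that closure. Such an element is an $L^2$ limit of smooth closed forms vanishing near $\partial_0M$.
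\end{proof}

\subsection{Irreducible connections}

Theorem \ref{main}(1) is immediate from the two propositions. We now deduce (2), adapting \cite{FU} and \cite[Chapter 4]{DK} as in \cite[Section 1]{K1}. Since $S$ is simply connected and has one end, $b_3=0$.

Let $p_1(E)$ be the Pontryagin number relative to the trivialization. Fix a smooth connection $A_0$ which, outside a compact set, is ASD and has the form $d+a_0$, with $\nabla^la_0\to0$ at infinity for every $l\ge0$. The basic case is $a_0=0$. For $k\ge4$ put
\[
\mathfrak A=A_0+W^k_w,\qquad \mathfrak G=\{h\in\operatorname{Aut}E: h-1\in W^{k+1}_w\}.
\]
The moduli space is $\{A\in\mathfrak A:F^+_A=0\}/\mathfrak G$.

Fix a ball in $\interior K_0$. Let $\mathfrak C$ be a separable Banach manifold of smooth metrics near $g$ and equal to $g$ outside the ball, whose tangent spaces are $C^0$--dense among the variations supported in the ball. Floer's $C^\epsilon$ norms provide one \cite{Fl}. ``Generic'' refers to a Baire set in $\mathfrak C$, which may depend on $A_0$ and $\delta$.

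The functions in $W^k_w$ form a Banach algebra, and they tend to zero at infinity. For $A\in\mathfrak A$, the coupled operator $P_A:W^k_w\to W^{k-1}_w$ is therefore a compact perturbation of an operator which equals three copies of $P$ near infinity. By the relative index theorem \cite{BB} it is Fredholm, and $\operatorname{ind}P_A-3\operatorname{ind}P$ can be computed on the double of a large $K_i$. Hence
\begin{equation}\label{index}
\operatorname{ind}P_A=-2p_1(E)+3\operatorname{ind}P=-2p_1(E)-3(b^++b^0).
\end{equation}

The group $\mathfrak G$ acts freely. For sections $\xi\in W^1_w$ we have
\begin{equation}\label{kato}
\|\xi\|_w\le C\|d|\xi|\|_w\le C\|\nabla_A\xi\|_w .
\end{equation}
So the weighted Laplacian on sections is invertible, and the implicit function theorem gives local slices.

The action is also proper. Suppose that $h_n$ carries $A_0+a_n$ to $A_0+a_n'$ and that both sequences converge. Then $\nabla_{A_0}h_n=h_na_n'-a_nh_n$, so a subsequence of $h_n$ converges locally uniformly. By dominated convergence $\nabla_{A_0}h_n$ converges in $L^2_w$. By \eqref{kato} so does $h_n-1$, and differentiating the equation gives convergence in $W^{k+1}_w$. Thus $\mathfrak A/\mathfrak G$ is a Hausdorff Hilbert manifold.

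Consider $(A,g')\mapsto F_A^{+,g'}$ on $\mathfrak A\times\mathfrak C$, at a zero with $A$ irreducible. A nonzero element of the cokernel gives a nonzero self-dual form $v$ with $d_Av=0$, such that $v$ and $F_A$ have orthogonal images in $E$ at each point of the ball. The Freed--Uhlenbeck argument \cite[Section 4.3.4]{DK} shows that $A$ is then reducible on an open set, and hence reducible on $S$. It uses only unique continuation and simple connectivity. So the cokernel is zero. The Sard--Smale theorem and \eqref{index} give the first assertion of (2).

\subsection{Reducible connections}

Assume that $b^+>0$ and $p_1(E)\ne0$. A flat connection would be isomorphic to the product connection, so \eqref{index} excludes it. A reducible $A\in\mathfrak A$ therefore has a parallel unit section $\xi$, with $F_A=\alpha\xi$. Here $\alpha\neq0$ is closed and bounded, and $\alpha/2\pi$ has integral periods.

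Let $A',\xi',\alpha'$ be another such triple. Then $d\langle\xi,\xi'\rangle\in L^2_w$, so (A3) gives $\langle\xi,\xi'\rangle-c\in L^2_w$ for some $c$. Pairing $F_A-F_{A'}$ with $\xi$ and $\xi'$ shows that $\alpha-c\alpha'$ and $c\alpha-\alpha'$ lie in $L^2_w$. If $c\ne\pm1$, both $\alpha$ and $\alpha'$ do. In every case $\alpha'-\alpha\in L^2_w$, after changing the sign of $\xi'$ if necessary.

Fix one reducible $A$ which is ASD for some metric in $\mathfrak C$, if there is one. Suppose that $A'$ is reducible and ASD for $g'\in\mathfrak C$. Lemma \ref{derham} below and Coulomb gauge give
\[
\alpha'=\alpha+\omega_0+da,\qquad a\in W^k_w,
\]
where $\omega_0$ lies in a fixed space $\cC^2$ of representatives of $H^2_c(S)$. By integrality, $\omega_0$ lies in one of countably many cosets of $\ker(\cC^2\to H^2(S))$. This kernel has dimension $b^0$.

For $\omega_0$ in one coset and $a\in W^k_w/\ker d$, the equation $(\alpha+\omega_0+da)^{+,g'}=0$ is Fredholm of index $b^0-(b^++b^0)<0$. When $g'$ is allowed to vary, it is transverse at solutions with $\alpha'\ne0$. Indeed a cokernel element gives a closed self-dual form $\eta$ with $\alpha'\otimes\eta=0$ on the ball, and then $\eta=0$ by unique continuation. So there are no such solutions for generic $g'$. This proves Theorem \ref{main}(2).

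\section{Metrics on the boundaries of Casson towers}

In this section we construct the exhaustion of Proposition \ref{exist} and check (E1) and (E2).

\subsection{The handle with one kink}

We use the standard link descriptions \cite{F}, \cite[Chapter 6]{GS}. Let $D$ be the two--disc, and let $\kappa\cong S^1\times D^3$ be an oriented kinky handle with one kink. All choices below are made once for each of the two signs.

The boundary $\partial\kappa$ is zero surgery on the component $L_2$ of a Whitehead link $L_1\cup L_2$. The attaching region is a neighborhood of $L_1$, with longitude $\lambda$ and meridian $\mu$. The framed tip is the surgery solid torus $D\times\gamma$. If $X$ is the link exterior, the complement of the attaching region is
\[
V=X\cup(D\times\gamma).
\]
We orient $X\subset S^3$ as a part of $\partial\kappa$, and choose the sign of linking numbers to agree with $\Hel$.

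A kinky handle with $n$ kinks is obtained from a two--handle $D\times\Delta$ as follows. Choose disjoint discs $d_1,\dots,d_n$ in the interior of the disc $\Delta$. Replace each $D\times d_j$ by a copy of $\kappa$, with $\mu=\partial D$ and $\lambda=\partial d_j$.

The unknot $L_2$ bounds a disc meeting $L_1$ in two points of opposite sign. Adding a tube gives a genus one Seifert surface $\Sigma\subset X$ for $L_2$. The torus $T=\Sigma\cup D\subset V$ meets $\gamma$ once. Let $B$ be $X$ cut open along $\Sigma$. For $x\in H_1(\Sigma)$, let $x^\pm\in H_1(B)$ be the two push-offs, and put $q(x)=\lk(x,x^+)$.

\begin{lem}\label{anosov}
There are a diffeomorphism $\phi$ of $T$ which is the identity near $D$, a basis $u,u'$ of $H_1(\Sigma)$, and $\rho>1$, such that
\[
\phi_*u=\rho^{-1}u,\qquad \phi_*u'=\rho u',\qquad q(u)<0 .
\]
Moreover $u^+,u^-,\mu$ is a basis of $H_1(B)$.
\end{lem}

\begin{proof}
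The unknot has determinant one and signature zero, so $q$ is indefinite. Orbits of $SL_2(\Z)$ on the projective line are dense. Hence some conjugate of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has its contracting direction in $\{q<0\}$. Realize this matrix by $\phi$.

The manifold $B$ is the exterior of $\Sigma\sqcup L_1$ in $S^3$. By Alexander duality, linking numbers identify $H_1(B)$ with $H_1(\Sigma)^*\oplus\R$, and $\mu$ spans the second summand. The functionals $\lk(u^+,\cdot)$ and $\lk(u^-,\cdot)$ on $H_1(\Sigma)$ take the same nonzero value $q(u)$ at $u$. Their difference is, up to sign, intersection with $u$, which is nonzero. So they are linearly independent.
\end{proof}

\subsection{Three moves}

Let $J_m$ be the polygonal path in the $(x,y)$--plane through the points
\[
(0,-1),\quad(2m+1,-1),\quad(2m+1,1),\quad(0,1).
\]
Let $\gamma_0$ be the left half of the unit circle, and let $\Delta_n$ be the disc bounded by $\gamma_0\cup J_n$. Let $d_j$ be the open disc of radius $1/4$ about $(2j,0)$. Corners are rounded throughout.

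Identify a product neighborhood of $T$ in $V$ with $T\times J_n$, compatibly with the framing of $\gamma$. Then $X=B\cup(\Sigma\times J_n)$ and $\gamma=\gamma_0\cup J_n$. For $0\le m\le n$ define
\begin{align*}
V(m,n)&=X\ \cup\ D\times(\gamma_0\cup J_m)\ \cup\ \partial D\times\Bigl([2m+1,2n+1]\times[-1,1]\setminus\textstyle\bigcup_jd_j\Bigr),\\
V(*,n)&=X\ \cup\ \partial D\times\Bigl(\Delta_n\setminus\textstyle\bigcup_jd_j\Bigr).
\end{align*}
Thus $V(n,n)\cong V$. The boundary of each of these manifolds consists of $\partial V$ and of the tori $\partial D\times\partial d_j$ which occur in it. We use three moves on a four--manifold whose boundary contains one of them.
\begin{itemize}
\item[(M1)] Replace $V(n,n)$ by $V(n+1,n+1)$, by reparametrizing the part of $J_n$ near its vertical side. The four--manifold and the framed tip do not change.
\item[(M2)] Let $m\ge1$. Take $D\times[2m-1,2m+1]\times[-1,1]$, with $D\times d_m$ replaced by a copy of $\kappa$. Attach it to $V(m,n)$ along the product of $D$ with the three sides of the square which lie in $J_m$. This turns $V(m,n)$ into $V(m-1,n)$, with a new copy of $V=V(0,0)$ glued along $\partial D\times\partial d_m$.
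\item[(M3)] Attach the two--handle $D\times\Delta_0$ to $V(0,n)$ along $D\times(\gamma_0\cup J_0)$. This gives $V(*,n)$.
\end{itemize}
Start from $V(0,0)$ and apply (M1) $n$ times, (M2) $n$ times and (M3) once. The effect is to attach to the tip a kinky handle with $n$ kinks, of any prescribed signs.

Let $K_0$ be the given compact manifold together with the first two stages of all the Casson handles. List the kinks of stage at least two, stage by stage. For each in turn, attach the next kinky handle by the moves above. Let $W_i$ be the trace cobordism of the $i$th move. Inserting a collar before each attachment does not change the interior of the union, so $S\cong K_0\cup W_1\cup W_2\cup\cdots$.

Each $Y_i$ is a union along tori of a fixed \emph{core piece} $U_c$ and of manifolds $V_v$ of the form $V(m,n)$ or $V(*,n)$. There is one $V_v$ for each kink $v$ of stage at least two which has appeared so far. The core piece is $Y_0$ with the copies of $V$ from the second stage removed.

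We check (E2). Move (M2) is a boundary connected sum with $S^1\times D^3$, so it preserves $H_2$ and $H_3$. In (M3), the attaching circle meets the torus $T\times\{(0,1)\}$ once. This torus is null-homologous in the four--manifold, because $H_2(\kappa)=0$. Hence the attaching circle is nonzero in $H_1$ of the four--manifold, and (M3) also preserves $H_2$ and $H_3$.

\subsection{The metrics}

Cut each $V_v$ along the level surfaces $x=\frac12,\frac32,\dots,2n+\frac12$. Each of them is either $T\times\{\pm1\}$ or the genus two surface
\[
(\Sigma\times\{\pm1\})\cup(\partial D\times[-1,1]).
\]
The map $\phi$ acts on both. We obtain \emph{pieces} $U_0,\dots,U_{2n+1}$, which need not be connected. The \emph{root} $U_0$ contains $B$. For $j\geq1$, the piece $U_j$ lies over $|x-j|\le\frac12$. We call $U_{2n+1}$ the \emph{top}.

For $j\ge1$ we identify $U_j$ with its image under
\begin{equation}\label{chart}
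(p,x,y)\longmapsto(\phi^j(p),\,x-j,\,y),\qquad p\in T.
\end{equation}
Only finitely many images occur. These, the finitely many kinds of root, and $U_c$ are our \emph{models}. Consecutive models in $V_v$ are glued by $\phi$.

Fix metrics on the two kinds of level surface and on the torus $\partial V$. Give each model a metric which is a product near the boundary. On its right level surface and on the tori $\partial V$ and $\partial D\times\partial d_j$ we use the fixed metrics. On its left level surface we use the push-forward of the fixed metric by $\phi$. These metrics glue to give metrics on the $Y_i$, of uniformly bounded geometry.

The three moves take place in the interiors of
\[
U_{2n+1},\qquad U_{2m-1}\cup U_{2m}\cup U_{2m+1},\qquad U_0\cup U_1
\]
respectively. Since $\phi$ is the identity near $D$, the maps \eqref{chart} reduce them to finitely many relative cobordisms with prescribed boundary metrics. Choose a metric on each of these which is a product near its faces. This proves (E1).

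\section{The helicity inequality}

We prove (E3) for $Y=Y_i$. Constants in this section do not depend on $i$.

\subsection{Homology of the pieces}

Fix a norm on the first homology of each model piece and each model cutting surface. The \emph{parent piece} of a kink $v$ is the piece on the other side of the torus $\partial V$ of $V_v$. It is either $U_c$ or a piece $U_{2j}$ of another kink, so it is never a top. The meridian $\mu_v$ is null-homologous in the parent piece, where it is isotopic to the boundary of a copy of $\Sigma$.

For $j\ge1$, the piece $U_j$ contains copies of $\Sigma$ over $y=1$ and over $y=-1$. In these two copies put
\[
u_j^\pm=\rho^ju,\qquad u_j'^\pm=\rho^{-j}u'.
\]
By \eqref{chart} these are fixed classes in the model. In the top, the two signs give the same classes. In the root we write $u_0^\pm=u^\pm$.

By the Mayer--Vietoris sequence, $H_1(U_j)$ for $j\ge1$ is spanned by $u_j^\pm$ and $u_j'^\pm$, together with $\lambda_v$ if $U_j$ is the parent piece of $v$. Indeed the first homology of the part of $U_j$ outside $\Sigma\times J_n$ is spanned by copies of $\partial D$ and this $\lambda_v$, and $\partial D$ bounds $\Sigma$.

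For each model $U$, fix a linear map $\theta_U$ which assigns to a class in $H_1(U)$ a Poincar\'e dual closed two--form with compact support in $\interior U$. For a top we have $H_1(U)=H_1(\Sigma)$, and we take forms $df\wedge\xi$. Here $\xi$ is a closed one--form with compact support in $\interior\Sigma$, and $f$ increases from $0$ to $1$ along a short interval in the vertical side of $J_n$. Let $\zeta_v$ be the form assigned to $u_{2n+1}^+$ in the top of $V_v$.

\begin{lem}\label{neg}
The forms $\zeta_v$ are exact on $Y$. They satisfy $\Hel(\zeta_v)<0$, and $\Hel(\zeta_v,\zeta_{v'})=0$ for $v\ne v'$.
\end{lem}

\begin{proof}
The form $\zeta_v$ is supported in the copy of $X$ in $V_v$. Curves on $\Sigma$ have linking number zero with $L_2$, so they are homologous in $X$ to multiples of $\mu$. Hence $\zeta_v=d\alpha'+\nu$. Here $\alpha'$ has compact support in $\interior X$, and $\nu$ is dual to a multiple of $\mu$ and supported in a thin collar of $\partial V$.

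Since $\mu$ bounds in the parent piece, $\nu=d\alpha''$ with $\alpha''$ supported in the union of that piece and the collar. Thus $\zeta_v$ is exact. The support of $\alpha''$ meets no top, and that of $\alpha'$ meets only the top of $V_v$. So the mixed terms vanish, and
\[
\Hel(\zeta_v)=\int_X\alpha'\wedge\zeta_v .
\]

The same computation applies in $S^3$, where $\mu$ bounds a meridian disc. Therefore $\Hel(\zeta_v)$ is the helicity of $df\wedge\xi$ in $S^3$. Translating $f$ changes this form by some $d(h\xi)$, with $h$ a compactly supported function on the interval, and $h\xi\wedge df\wedge\xi=0$. So the helicity equals the pairing with a disjoint translate. This pairing is $q(\rho^{2n+1}u)<0$.
\end{proof}

\subsection{Moving cycles to the tops}

\begin{lem}\label{reduce}
Every exact two--form $\beta$ on $Y$ can be written as
\[
\beta=d\alpha+\sum_vc_v\zeta_v,\qquad \|\alpha\|^2+\sum_vc_v^2\le C\|\beta\|^2 .
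\]
\end{lem}

\begin{proof}
By Lemma \ref{poinc}, $\beta$ has a controlled primitive on a product neighborhood of each cutting surface. Cut these primitives off and subtract their differentials. What remains vanishes near all the cutting surfaces. Applying Lemma \ref{poinc} to each piece, relative to its boundary, we obtain classes $e_U\in H_1(U)$ with
\begin{equation}\label{dec}
\beta=d\alpha+\sum_U\theta_U(e_U),\qquad\|\alpha\|^2+\sum_U|e_U|^2\le C\|\beta\|^2 .
\end{equation}

Let $z$ be a first homology class of the surface between two pieces $U$ and $U'$. To \emph{transfer} $z$ means to replace $(e_U,e_{U'})$ by $(e_U-z,e_{U'}+z)$. This changes the sum in \eqref{dec} by the differential of a form supported in $U\cup U'$, of norm at most $C|z|$. Each piece has a bounded number of neighbors. So a family of transfers with $\sum|z|^2\le C\|\beta\|^2$ preserves \eqref{dec}, with a larger constant. We apply four such families, each to all kinks at once.

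\emph{Step 1.} Transfer the multiple of $\lambda_v$ in each parent piece to the root of $V_v$. After this, $e_{U_c}$ lies in a fixed complement $N$ to the span of the classes $\lambda_v$ in $H_1(U_c)$. For $j\geq1$, the class $e_{U_j}$ is a combination of $u_j^\pm$ and $u_j'^\pm$, with coefficients bounded by $C|e_{U_j}|$.

\emph{Step 2.} Fix a kink and a sign, and let $t_j$ be the coefficient of $u_j'^\pm$. For each $j\ge1$, transfer
\[
\sum_{l\ge j}\rho^{-(l-j)}t_l\;u_j'^\pm
\]
from $U_j$ to $U_{j-1}$. Convolution with a decreasing geometric sequence is bounded on $\ell^2$, so these transfers are allowed. They move all the $u'$ components to the roots.

\emph{Step 3.} Expand the class in each root in the basis $u_0^+,u_0^-,\mu$ of Lemma \ref{anosov}. Transfer the multiple of $\mu$ to the parent piece, where it is zero.

\emph{Step 4.} Now let $t_j$ be the coefficient of $u_j^\pm$. For $0\le j\le2n$, transfer
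\[
\sum_{l\le j}\rho^{-(j-l)}t_l\;u_j^\pm
\]
from $U_j$ to $U_{j+1}$. These transfers are allowed for the same reason as in Step 2.

We are left with $\beta=d\alpha+\theta_{U_c}(e_{U_c})+\sum c_v\zeta_v$. Since $\beta$ and the $\zeta_v$ are exact, $e_{U_c}$ vanishes in $H_1(Y)$. By the Mayer--Vietoris sequence it comes from $H_1(\partial U_c)$. As the $\mu_v$ vanish in $H_1(U_c)$, it is a combination of the $\lambda_v$. It also lies in $N$, so it is zero.
\end{proof}

Put $\zeta=\sum c_v\zeta_v$. Then $\|\zeta\|\le C\|\beta\|$, and $\Hel(\zeta)\le0$ by Lemma \ref{neg}. Therefore
\[
\Hel(\beta)=\Hel(\zeta)+\int_Y\alpha\wedge(\beta+\zeta)\le C\|\beta\|^2 .
\]
This is (E3), and Proposition \ref{exist} is proved.

\section{Computation of the AHS cohomology}

In this section $S$ is any four--manifold with a good exhaustion. Constants may depend on $\delta$, but not on $i$.

\subsection{The metric and the weight}

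Let $i<j$. By (E2) and duality,
\[
H_1(K_j\setminus\interior K_0,Y_j)\cong H^3(K_j,K_0)=0 .
\]
So every one--cycle in $Y_i$ is homologous, outside $\interior K_0$, to a cycle in $Y_j$. The image of $H_2(Y_i)$ in $H_2(K_i)$ is the radical of the intersection form. So by (E2), every two--cycle in $Y_i$ is homologous in $K_j$ to a cycle in $Y_j$.

Fix bases of $H_1(Y_i)$ and $H_2(Y_i)$ for all $i$, and choose such cycles in $Y_j$ for all $j>i$. Each $Y_j$ receives finitely many. Let $\Gamma_j$ bound their periods on closed forms of unit $L^2$ norm on $Y_j\times[0,1]$. Let it also bound the constant of Lemma \ref{poinc} for $Y_j\times[0,1]$, with $\partial_0M$ empty.

Choose any lengths $\ell_j\ge\Gamma_j+j+3$. Then $\Gamma_je^{-\delta\ell_j/2}\to0$ for every $\delta>0$. Let $Z_j=Y_j\times[0,\ell_j]$, with coordinate $s$, and let $g$ be the metric on
\[
S=K_0\cup Z_0\cup W_1\cup Z_1\cup W_2\cup\cdots .
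\]
It is complete, and it has bounded geometry by (E1). We write $Z_j^-$ and $Z_j^+$ for the first and last unit segments of $Z_j$, and put $S_j=K_0\cup Z_0\cup\dots\cup Z_j$.

Let $\tau$ be zero on $K_0$ and constant on each $W_j$. On $Z_j$ let it be a function of $s$ with $0\le\partial_s\tau\le1$. We take $\partial_s\tau=1$ outside $Z_j^\pm$, and use fixed smooth transitions on $Z_j^\pm$. Put $w=\delta\tau$, with $0<\delta<\delta_0$. None of these choices involves the metric on $\interior K_0$.

\subsection{Closed forms}

For $p=1,2$, choose a space $\cC^p$ of closed $p$--forms with compact support in $\interior K_0$ which maps isomorphically to $H^p_c(\interior K_0)$. By (E2) and duality, it also maps isomorphically to $H^p_c(\interior K_i)$ and to $H^p_c(S)$.

Put $\widetilde W_i=Z_{i-1}^+\cup W_i\cup Z_i^-$.

\begin{lem}\label{local}
If a smooth form $\omega$ on $\widetilde W_i$ has a primitive vanishing near the outer boundary, then it has such a primitive of norm at most $C\|\omega\|$.
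\end{lem}

\begin{proof}
Let $\alpha_0$ be the given primitive. The manifold $\widetilde W_i$ is a product over the union of $Y_{i-1}\setminus\Omega_i$ and a collar of $\partial\Omega_i$ in $\Omega_i$. On this product, integration from the outer boundary gives a primitive $\beta$ with $\|\beta\|\le C\|\omega\|$. Integrating again, we have $\alpha_0-\beta=d\xi$ with $\xi$ vanishing near the outer boundary. If $\omega$ has degree one, then $\alpha_0=\beta$ and we take $\xi=0$.

Let $\chi$ be a cut-off function on $Y_{i-1}$ which equals one near the closure of $Y_{i-1}\setminus\Omega_i$ and falls to zero within the collar. Then
\[
\omega-d(\chi\beta)=d\bigl(\alpha_0-\chi\beta-d(\chi\xi)\bigr).
\]
The left side has norm at most $C\|\omega\|$. The form in brackets is supported in the model $M_i$, extended by unit cylinders, and vanishes near its outer and lateral faces. Apply Lemma \ref{poinc} to the finitely many models.
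\end{proof}

\begin{lem}\label{periods}
Let $\omega\in L^2_w$ be either a smooth one--form which is closed outside $\interior K_0$, or a smooth closed two--form. Then $\omega$ is exact on every $Z_i$.
\end{lem}

\begin{proof}
The period on a basis cycle of $Y_i$ can be computed in $Z_j^+$ for any $j>i$. It is therefore at most $C\Gamma_je^{-\delta\ell_j/2}\|\omega\|_w$, which tends to zero.
\end{proof}

\begin{lem}\label{derham}
For $p=1,2$, every smooth closed $p$--form $\omega\in L^2_w$ can be written as
\[
\omega=\omega_0+d\alpha,\qquad\omega_0\in\cC^p,\qquad\|\omega_0\|+\|\alpha\|_w\le C\|\omega\|_w .
\]
If $\omega$ has compact support, $\alpha$ can be taken smooth with compact support.
\end{lem}

\begin{proof}
First let $\omega$ have compact support. By downward induction we construct closed forms $\omega^{(i)}$, with compact support in $\interior S_i$, which equal $\omega$ on $S_i\setminus Z_i^+$. Let $e_i$ be the weighted norm of $\omega^{(i)}$ on $Z_i^+$. Let $m_i$ be the weighted norm of $\omega$ on $\widetilde W_i\cup Z_i$. For large $i$ we take $\omega^{(i)}=\omega$, and then $e_i=0$.

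On $Z_i$ the form $\omega^{(i)}$ has the primitive
\[
\beta(s)=-\int_s^{\ell_i}\iota_{\partial_s}\omega^{(i)} .
\]
Hardy's inequality for the weight $e^{\delta s}$ and the Cauchy--Schwarz inequality give, respectively,
\[
\|\beta\|_{w,Z_i}\le C(m_i+e_i),\qquad\|\beta\|_{w,Z_i^-}\le C(m_i+e^{-\delta\ell_i/2}e_i).
\]

Let $\chi$ increase from $0$ to $1$ inside $Z_i^-$. The form $\omega^{(i)}-d(\chi\beta)$ has compact support in the interior of $S_{i-1}\cup\widetilde W_i\cong K_i$. There it is the sum of an element of $\cC^p$ and the differential of a compactly supported form. So Lemma \ref{local} applies to its restriction to $\widetilde W_i$, and gives a primitive $\beta'$.

Let $\chi'$ increase from $0$ to $1$ inside $Z_{i-1}^+$. Put $\alpha_i=\chi\beta+\chi'\beta'$ and $\omega^{(i-1)}=\omega^{(i)}-d\alpha_i$. Since $w$ varies by a bounded amount on $\widetilde W_i$, we obtain
\[
e_{i-1}\le C(m_i+e^{-\delta\ell_i/2}e_i),\qquad\|\alpha_i\|_w\le C(m_i+e_i).
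\]
We have $Ce^{-\delta\ell_i/2}\le\frac12$ for all but finitely many $i$. Hence $\sum e_i^2\le C\sum m_i^2\le C\|\omega\|_w^2$. The supports of the $\alpha_i$ have bounded overlap, so $\|\sum\alpha_i\|_w\le C\|\omega\|_w$. Finally let $\omega_0\in\cC^p$ represent the class of $\omega^{(0)}$, and apply Lemma \ref{poinc} to $\omega^{(0)}-\omega_0$ on $S_0$.

Now let $\omega$ be general. By Lemma \ref{periods} it has a primitive on $Z_j^+$ of norm at most $\Gamma_j\|\omega\|_{Z_j^+}$. Its restriction $\beta_0$ to a suitable slice $s=s_0$ obeys the same bound. Then
\[
\beta(s)=\beta_0-\int_s^{s_0}\iota_{\partial_s}\omega
\]
is a primitive of $\omega$ on $Z_j$, and
\[
\|\beta\|_{w,Z_j^-}\le C(\Gamma_je^{-\delta\ell_j/2}+1)\|\omega\|_{w,Z_j}\longrightarrow0 .
\]
Replace $\omega$ by $d((1-\chi)\beta)$ on $Z_j^-$ and by zero beyond it. These closed compactly supported forms converge to $\omega$ in $L^2_w$. Apply the first case to them and take a weak limit.
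\end{proof}

Apply the lemma to $\omega=df$, with $f$ compactly supported. Then $\omega_0=0$ and $\alpha=f$. By density,
\begin{equation}\label{hardy}
\|f\|_w\le C\|df\|_w\qquad(f\in W^1_w).
\end{equation}
In particular Coulomb gauge is available.

\subsection{Self-dual forms}

Condition (E3) is used only in the next two lemmas.

\begin{lem}\label{growth}
Let $\eta$ be a closed self-dual form with $\int e^{-w}|\eta|^2<\infty$. Suppose that its class in $H^2(S)$ is represented by some $\omega_0\in\cC^2$ with $\int\omega_0\wedge\omega_0\le0$. Then $\eta=0$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the integral of $|\eta|^2$ over the compact region bounded by a slice $Y=Y_i\times\{s\}$. Stokes' theorem and (E3) give
\[
\mathcal E=\int\omega_0\wedge\omega_0+\Hel(\eta|_Y)\le\delta_0^{-1}\partial_s\mathcal E .
\]
So $e^{-\delta_0\tau}\mathcal E$ is nondecreasing along each $Z_i$. It does not decrease across $W_i$ either, since $\tau$ is constant there. On the other hand $\mathcal E\le e^{\delta\tau}\int e^{-w}|\eta|^2$, and $\delta<\delta_0$. Hence $\mathcal E\equiv0$.
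\end{proof}

\begin{lem}\label{solve}
For every smooth compactly supported self-dual form $\sigma$, there is a smooth closed two--form $F$ with $F^+=\sigma$ and $\|F\|_w\le C\|\sigma\|_w$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the closure of $dC_c^\infty(\Lambda^1)$ in unweighted $L^2$. Then $\mathcal Z=\mathcal B+\cC^2$ is the closure of the space of smooth closed compactly supported two--forms. On $\mathcal B$ we have $\|F\|^2=2\|F^+\|^2$. So the map $F\mapsto F^+$ from $\mathcal Z$ to $L^2(\Lambda^2_+)$ has closed range.

A self-dual form orthogonal to this range is closed, hence smooth, and it is exact by Poincar\'e duality. It vanishes by Lemma \ref{growth}. Thus there is $F\in\mathcal Z$ with $F^+=\sigma$ and $\|F\|\le C\|\sigma\|$. It is smooth by elliptic regularity.

It remains to estimate the weighted norm. Let $F'$ be smooth, closed and compactly supported. Write $F'=\omega_0+da$, with $\omega_0\in\cC^2$ and $a$ compactly supported. On the region $S_Y$ beyond a slice $Y=Y_i\times\{s\}$, Stokes' theorem and (E3) give
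\[
-\int_{S_Y}F'\wedge F'=\Hel(F'|_Y)\le\delta_0^{-1}\int_Y|F'|^2 .
\]
For $N>1$ put $\psi=\min(e^w,N)$, so that $0\le\partial_s\psi\le\delta\psi$. Multiply by $\partial_s\psi$, integrate in $s$, and sum over $i$. Since $\psi$ is constant on each $W_i$ and equals one on $K_0$, we get
\[
-\int_S(\psi-1)F'\wedge F'\le\frac{\delta}{\delta_0}\int_S\psi|F'|^2 .
\]
As $\psi$ is bounded, this inequality extends to $\mathcal Z$. Now $|F|^2\,\mathrm{vol}=2|\sigma|^2\,\mathrm{vol}-F\wedge F$, so
\[
\Bigl(1-\frac\delta{\delta_0}\Bigr)\int_S\psi|F|^2\le\|F\|^2+2\|\sigma\|_w^2 .
\]
Let $N\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}

It suffices to take $k=0$ in \eqref{ahs}. By \eqref{hardy}, $d$ is injective with closed range.

\emph{First cohomology.} A class in $H^1(\AHS)$ has a smooth representative in Coulomb gauge, which is closed by \eqref{stokes}. By Lemma \ref{derham} it equals $\omega_0+df$, with $\omega_0\in\cC^1$ and $f\in L^2_w$. Then $f\in W^2_w$. So $\cC^1\to H^1(\AHS)$ is onto.

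If $\omega_0=df$ with $f\in L^2_w$, then $f$ is constant outside $K_0$, and the constant is zero. Hence $\omega_0=0$. This shows that $H^1(\AHS)\cong H^1_c(S)$, which has dimension $b_3$.

\emph{Condition} (A3). By approximation we may assume that $f$ is smooth. Lemma \ref{derham} gives $df=\omega_0+df'$ with $f'\in L^2_w$. Then $f-f'$ is constant on the connected set $S\setminus K_0$.

\emph{The range of $d^+$.} Combine Lemmas \ref{solve} and \ref{derham}, and use density and weak limits. We find that every $\sigma\in L^2_w(\Lambda^2_+)$ has the form $\omega_0^++d^+a$, with $\omega_0\in\cC^2$ and $a\in L^2_w$. In Coulomb gauge $a\in W^1_w$. So the range of $d^+$ has finite codimension, and it is therefore closed. This proves (A1), and hence (A2).

\emph{Second cohomology.} Multiplication by $e^w$ identifies the orthogonal complement of the range with the space of closed self-dual forms $\eta$ satisfying $\int e^{-w}|\eta|^2<\infty$. By Lemma \ref{growth} this space injects into $H^2(S)$. A maximal negative definite subspace of $\cC^2$ also injects into $H^2(S)$. By the same lemma the two images meet only in zero. Thus
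\[
\dim H^2(\AHS)\le b_2-b^-=b^++b^0 .
\]

For the reverse inequality we extend the argument of \cite[Proposition 1.1]{K1}. Take a positive semidefinite subspace of $\cC^2$ of dimension $b^++b^0$. Suppose that an element $\omega_0$ of it satisfies $\omega_0^+=d^+a$, with $a\in W^1_w$. We may put $a$ in Coulomb gauge, so that it is smooth. By \eqref{stokes},
\[
-\|\omega_0-da\|^2=\int(\omega_0-da)\wedge(\omega_0-da)=\int\omega_0\wedge\omega_0\ge0 .
\]
So $\omega_0=da$. By Lemma \ref{periods}, $a$ is exact on $Z_0$. Cutting off its primitive there shows that $\omega_0$ is zero in $H^2_c(S)$, and hence $\omega_0=0$. So the subspace injects into $H^2(\AHS)$. This completes the proofs of Proposition \ref{crit} and Theorem \ref{main}.

\section{A contractible manifold without Fredholm pairs}

We show that a Fredholm pair limits the number of generators of certain solvable quotients of the fundamental group of the end. We then construct an end which exceeds this limit.

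\subsection{A filling estimate}

Let $(g,w)$ be a Fredholm pair on a contractible open four--manifold $S$. By duality $S$ has one end. Let $r$ be the distance from a base point.

\begin{lem}\label{agmon}
There is $\epsilon>0$ such that, for all functions $f\in W^1_w$ and one--forms $a\in W^1_w$,
\[
\|e^{\epsilon r}f\|_w\le C\|e^{\epsilon r}df\|_w,\qquad\|e^{\epsilon r}a\|_w\le C\|e^{\epsilon r}Pa\|_w .
\]
\end{lem}

\begin{proof}
We first show that $H^1(\AHS)=0$. An element of $\ker P$ is bounded, and it is closed by \eqref{stokes}. So it equals $df$ for some function $f$. The forms $d(e^{\mathrm{i}jf})$, for $j\ge1$, are closed and lie in $W^1_w$. Since $H^1(\AHS)$ is finite dimensional, some nonconstant polynomial in $e^{\mathrm{i}f}$ lies in $L^2_w$.

This function is Lipschitz, so it tends to zero at infinity. Thus the values of $f$ approach a discrete periodic set. As $S$ has one end, $f$ has a limit at infinity. The maximum principle for $d_w^*df=0$ shows that $f$ is constant.

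The two inequalities therefore hold with $\epsilon=0$. Apply them after multiplication by $e^{\epsilon\min(r,N)}$. For small $\epsilon$ the commutator terms can be absorbed, and we let $N\to\infty$.
\end{proof}

\begin{lem}\label{fill}
There is $C$ such that, for all $R\ge1$, every loop in $\{r>e^{CR}\}$ is rationally null-homologous in $\{r>R\}$.
\end{lem}

\begin{proof}
Cover $S$ by convex balls of a fixed radius less than one, with uniformly separated centers. Choose the cover so that it has a partition of unity with bounded derivatives. Let $\mathcal N$ be its nerve, and let $\mathcal N_R$ be the subcomplex spanned by the centers in $\{r>R+1\}$. The number $\nu$ of simplices outside $\mathcal N_R$ is at most $e^{CR}$.

By Cramer's rule and Hadamard's inequality, the two--cocycles vanishing on $\mathcal N_R$ are spanned by integral ones with entries at most $2^\nu$ in absolute value. Since $H^2_c(S;\Z)=0$, each of these is the coboundary of a finitely supported integral cochain $b$. Since $H^1(S)=0$, the restrictions of these cochains $b$ span $H^1(\mathcal N_R)$.

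Let $a_0$ be the Whitney form of such a $b$, defined by the partition of unity. It has compact support. On $\{r>R+2\}$ it is closed with integral periods, and everywhere $|da_0|\le C2^\nu$. By the nerve theorem, it suffices to show that $a_0$ has no periods in $\{r>e^{CR}\}$, for a sufficiently large $C$.

Let $a=a_0-df$ be its Coulomb gauge, so that $Pa=d^+a_0$. Since $w\le C(1+r)$, Lemma \ref{agmon} gives
\[
\|e^{\epsilon r}a\|_w\le\exp(e^{CR}).
\]
On $\{r>R+2\}$ there is a circle valued function $\psi_0$ with $d\psi_0=2\pi\mathrm{i}\psi_0a_0$, equal to one near infinity. Put $\psi=\psi_0e^{-2\pi\mathrm{i}f}$. Then $\psi-1\in L^2_w$ and $d\psi=2\pi\mathrm{i}\psi a$. Cut off $\psi-1$ between $r=R+2$ and $r=R+3$, and apply Lemma \ref{agmon} again. With a larger $C$, we obtain
\[
\|e^{\epsilon r}(\psi-1)\|_{w,\{r>R+3\}}\le\exp(e^{CR}).
\]

For large $C'$, both $a$ and $\psi-1$ therefore have small $L^2$ norm on every unit ball centered in $\{r>e^{C'R}\}$. Since $Pa=0$ there, $a$ is pointwise small. It follows that $|\psi-1|<1$ on this set. So the periods of $a$, which are those of $a_0$, vanish there.
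\end{proof}

\subsection{Proof of Theorem \ref{counter}}

The construction is a two--knot version of the iterated satellites used to produce deep solvable quotients of knot groups \cite{C}. Fox's two--knot in $S^4$ \cite[Example 10]{Fox} has the group $\langle m,a\mid mam^{-1}=a^2\rangle$, with $m$ a meridian. The connected sum of $n_i$ copies has the group
\[
G_i=\langle m_i,a_{i1},\dots,a_{in_i}\mid m_ia_{ij}m_i^{-1}=a_{ij}^2\rangle .
\]
The numbers $n_i$ will be chosen below.

Remove from $S^4$ an open neighborhood of a loop representing $a_{i1}$. What remains is diffeomorphic to $S^2\times D^2$. A neighborhood of the knot thus gives an embedding $S^2\times D^2\to\interior(S^2\times D^2)$. It is null-homotopic, because $a_{i1}$ is a commutator and so has linking number zero with the knot.

Let $S$ be the increasing union formed by these embeddings, for $i=1,2,\dots$. It is a contractible open four--manifold. Let $S'$ be the complement of the interior of the first $S^2\times D^2$. With suitable identifications, van Kampen's theorem shows that $\pi=\pi_1(S')$ is the amalgam of the $G_i$ along $m_{i+1}=a_{i1}$.

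We define quotients $Q_k$ of $\pi$. Start with $Q_0=\langle m_1\rangle\cong\Z$, and put
\[
N_k=\Z[Q_{k-1}]\big/\Z[Q_{k-1}](m_k-2),\qquad Q_k=N_k^{\,n_k}\rtimes Q_{k-1}.
\]
Send $a_{kj}$ to the generator of the $j$th copy of $N_k$, and send $a_{ij}$ to the identity for $i>k$. This defines a surjection $\pi\to Q_k$. Inductively $m_k$ has infinite order in $Q_{k-1}$, so that $N_k$ is a direct sum of copies of $\Z[\frac12]$. Thus $Q_k$ has a series of normal subgroups
\[
Q_k=Q^0\supset Q^1\supset\dots\supset Q^{k+1}=1
\]
with torsion-free abelian quotients.

The same recipe, started from $\overline Q_0=\Z/2$, gives finite quotients $\overline Q_k$ of $Q_k$. Indeed, if $m_k$ has order $o>1$ in $\overline Q_{k-1}$, then $\overline N_k$ is a nonzero sum of copies of $\Z/(2^o-1)$, and $m_{k+1}$ has order $2^o-1>1$.

The subgroup $\overline N_k^{\,n_k}$ has index $|\overline Q_{k-1}|$ and needs at least $n_k$ generators. By Schreier's bound, $\overline Q_k$ needs at least $n_k/|\overline Q_{k-1}|$ generators. We choose the $n_k$ inductively so that
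\begin{equation}\label{tower}
n_k/|\overline Q_{k-1}|\ge\exp^{\circ 3k}(1),
\end{equation}
where $\exp^{\circ l}$ is the $l$th iterate of the exponential function.

Suppose that $S$ has a Fredholm pair. Take $R_0$ large, with $\{r>R_0\}\subset S'$. Put $R_{j+1}=e^{CR_j}$, with $C$ as in Lemma \ref{fill}. By induction on $j$, every loop in $\{r>R_j\}$ maps into $Q^j$. For the inductive step, note that each component of $\{r>R_j\}$ gives a homomorphism from its fundamental group to $Q^j/Q^{j+1}$, and this kills all rationally null-homologous loops.

Hence the connected principal $\overline Q_k$--covering of $S'$ is trivial over $\{r>R_{k+1}\}$. Fix a locally finite good cover of $S'$ which, apart from finitely many members, consists of the balls used above. Trivialize the covering over each member. For all members contained in $\{r>R_{k+1}\}$, use the restriction of a single trivialization over that set. The transition functions generate $\overline Q_k$, and at most $e^{C'R_{k+1}}$ of them are nontrivial, where $C'$ does not depend on $k$.

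Since $R_{j+1}\le\exp(\exp R_j)$, the group $\overline Q_k$ is generated by at most $\exp^{\circ(2k+c)}(1)$ elements, for some fixed integer $c$. For $k>c$ this contradicts \eqref{tower}. Theorem \ref{counter} follows.

\end{document}
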